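\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{setup}[definition]{Setup}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{maintheorem}{Theorem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\ran}{range}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
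\newcommand{\AP}{\mathsf{AP}}
\newcommand{\VGS}{\mathsf{VGS}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\one}{\mathbf{1}}

\title{Very good scales without approachability at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings, Foreman and Magidor asked whether a very good scale at a singular
cardinal $\lambda$ implies $\square^*_\lambda$. Gitik and Sharon gave a negative
answer at $\aleph_{\omega^2}$. We settle the case of $\aleph_\omega$. From large
cardinals we build a model of $\GCH$ in which $\prod_{n<\omega}\aleph_n$ carries
a very good scale, the approachability property fails at $\aleph_\omega$, and
$\aleph_{\omega+1}$ has the strong tree property. The cofinality of the
non-approachable points can be prescribed. The first two properties can also be
arranged at singular cardinals of any cofinality.
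\end{abstract}

\maketitle

\section{Introduction}

Successors of singular cardinals admit two kinds of canonical witnesses to the
failure of compactness. The first kind comes from Jensen's fine structure. It
includes the square principles, among them the weak square $\square^*_\lambda$,
which is equivalent to the existence of a special $\lambda^+$-Aronszajn tree.
Shelah's approachability property $\AP_\lambda$ \cite{Shelah} is a further
weakening of $\square^*_\lambda$. The second kind comes from PCF theory. In
$\ZFC$, every singular $\lambda$ carries a scale of length $\lambda^+$, and one
obtains combinatorial principles by asking that the scale increase pointwise on
large sets.

Cummings, Foreman and Magidor \cite{CFM} compared the two kinds systematically.
They introduced \emph{very good scales}: those which, below each point of
cofinality greater than $\cf(\lambda)$, increase on a club from some fixed
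coordinate on. The existence of such a scale is denoted $\VGS_\lambda$. It follows
from $\square_\lambda$ and refutes simultaneous stationary reflection. They showed
that $\square^*_\lambda$ does not imply $\VGS_\lambda$ and asked about the
converse.

\begin{question}[Cummings, Foreman, Magidor]\label{que:CFM}
Let $\lambda$ be a singular cardinal. Does $\VGS_\lambda$ imply
$\square^*_\lambda$?
\end{question}

Gitik and Sharon \cite{GitikSharon} produced a model of
$\VGS_\lambda+\neg\AP_\lambda$, and arranged that $\lambda=\aleph_{\omega^2}$.
Sinapova \cite{SinapovaScales} treated uncountable cofinalities. Neeman
\cite{NeemanSCH} obtained the tree property at $\lambda^+$ in a model of this kind,
and Sinapova \cite{SinapovaTP} brought his result down to $\aleph_{\omega^2}$.
These constructions singularize a supercompact cardinal by a diagonal Prikry-type
forcing. In the Gitik--Sharon model the very good scale is accompanied by a bad
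scale on another product \cite{CummingsForeman}.

This method has not reached the first singular cardinal, and to our knowledge
Question~\ref{que:CFM} has remained open for $\lambda=\aleph_\omega$. The best
results there concern the weaker notion of a good scale. Levine and Mildenberger
\cite{LevineMildenberger} showed that all scales on $\aleph_\omega$ can be good
while $\square^*_{\aleph_\omega}$ fails. Jakob and Levine \cite{JakobLevine} did
the same with the failure of $\AP_{\aleph_\omega}$. Our first theorem answers the
question at $\aleph_\omega$ negatively.

\begin{maintheorem}\label{thm:A}
Assume the $\GCH$. Let $\nu$ be an infinite regular cardinal, let $\mu>\nu$ be a
successor cardinal, and let $\kappa>\mu$ be a supercompact cardinal with $\nu$ many
measurable cardinals above it. Then there is a generic extension, preserving all
cardinals and cofinalities $\leq\mu$, in which the $\GCH$ holds and, for
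$\lambda=\mu^{+\nu}$:
\begin{enumerate}
\item the product of all the regular cardinals in $(\mu,\lambda)$ carries a very
good scale of length $\lambda^+$;
\item $\lambda^+\cap\cof(\mu)\notin I[\lambda^+]$, so that $\AP_\lambda$ and
$\square^*_\lambda$ fail.
\end{enumerate}
\end{maintheorem}

For $\nu=\omega$ and $\mu=\aleph_k$ we get $\lambda=\aleph_\omega$. By restricting
the scale, every infinite subproduct of the $\aleph_n$'s then carries a very good
scale.

The proof rests on an idea of Jakob and Poveda \cite{JakobPoveda}, which grew out
of \cite{LevineMildenberger,JakobLevine}. They precede the collapse of $\lambda^+$
by a Magidor product $\dP$ of one-point Prikry forcings defined from ideals. After
the collapse, each cofinal subset of $\lambda^+$ has an initial segment which no
small set of the ground model covers. Anticipating this forcing in an iteration of
supercompact length yields stationarily many non-approachable points.

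To do this in the presence of a generic very good scale, we must lift an
elementary embedding through the forcing that added the scale. This requires a
\emph{closed} cofinal subset of $\lambda^+$ along which the scale increases
pointwise. The usual forcing for adding such a thread keeps its initial segments in
the ground model, so it makes $\lambda^+$ approachable. We instead add the thread
after the $\dP$-generic function $h$, and require the scale to stay below $h$ along
the thread. We do not prove, or need, any closure for this last step on its own.
The main point is that the three steps together form a Prikry-type forcing with a
closed direct extension order, for which the non-covering property persists.

\smallskip

It is natural to ask whether a very good scale at $\aleph_\omega$ yields any
Aronszajn tree at all. Our second theorem shows that it does not.

\begin{maintheorem}\label{thm:B}
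Suppose that, in Theorem~\ref{thm:A}, $\nu=\omega$ and the measurable cardinals are
supercompact. Then the extension can be chosen so that, in addition, $\lambda^+$
has the strong tree property.
\end{maintheorem}

\begin{corollary}
Let $1\leq k<\omega$. Relative to infinitely many supercompact cardinals, it is
consistent that the $\GCH$ holds, $\prod_{n<\omega}\aleph_n$ carries a very good
scale, $\aleph_{\omega+1}\cap\cof(\aleph_k)\notin I[\aleph_{\omega+1}]$, and
$\aleph_{\omega+1}$ has the strong tree property.
\end{corollary}

The tree property at $\aleph_{\omega+1}$ was first obtained by Magidor and Shelah
\cite{MagidorShelah}, and the strong tree property by Fontanella
\cite{Fontanella}. What is new in Theorem~\ref{thm:B} is their compatibility with a
very good scale.

\smallskip

Section~\ref{sec:prelim} collects what we need about Prikry-type iterations, scales
and approachability. In Section~\ref{sec:solution} we define the main forcing and
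prove Theorem~\ref{thm:A}. Section~\ref{sec:tree} proves Theorem~\ref{thm:B}, and
Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We write $p\leq q$ when $p$ is the stronger condition. A poset is
\emph{${<}\tau$-closed} if its decreasing sequences of length less than $\tau$ have
lower bounds. The pointwise image of $A$ under $j$ is $j[A]$. We use without
comment the standard facts on Levy collapses and on lifting embeddings below master
conditions; see \cite{CummingsHandbook}.

\subsection{Forcing}
In this subsection $\mu$ is a fixed successor cardinal.

\begin{definition}
A \emph{Prikry-type forcing} is a poset $(\dQ,\leq)$ with a second order
${\leq_0}\subseteq{\leq}$, called \emph{direct extension}, such that for each
$q\in\dQ$ and each sentence $\varphi$ of the forcing language some $q'\leq_0q$
decides $\varphi$. We call it \emph{$\mu$-suitable} if $(\dQ,\leq_0)$ is
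${<}\mu$-closed.
\end{definition}

A ${<}\mu$-closed poset is $\mu$-suitable with ${\leq_0}={\leq}$. A function $e$
from pairs of ordinals to $\nu$ is \emph{bounded on $A$} if
$\sup e[[A]^2]<\nu$.

\begin{lemma}\label{lem:suitable}
Let $\dQ$ be $\mu$-suitable.
\begin{enumerate}
\item Each name for an ordinal below $\mu$ is decided by a direct extension of any
given condition. Hence $\dQ$ adds no function $\eta\to\mu$ with $\eta<\mu$.
\item Let $e\colon[\mu]^2\to\nu$. If in some extension by $\dQ$ the function $e$ is
bounded on an unbounded subset of $\mu$, then this is already so in the ground
model.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), code the ordinals below $\mu$ by subsets of the predecessor of $\mu$, and
decide the bits of the code one at a time. For (2), suppose that $q$ forces
$e\leq i$ on the pairs from an unbounded set $\dot A$. Build a
$\leq_0$-decreasing sequence $\langle q_\xi\mid\xi<\mu\rangle$ below $q$ in which
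$q_\xi$ decides the $\xi$-th element of $\dot A$. The decided values form the
required set.
\end{proof}

We use the Easton-support version of Magidor's iteration
\cite[\S6.3]{GitikHandbook}, as is done in \cite{JakobLevine,JakobPoveda}. It is
convenient to adjoin to every iterand a new greatest element $\one$, of which
\emph{every} condition is declared a direct extension. This preserves
$\mu$-suitability.

\begin{definition}\label{def:iteration}
An \emph{Easton--Magidor iteration} $\langle\dA_\alpha,\dot\dQ_\alpha\rangle$ is
defined recursively as follows. Each $\dot\dQ_\alpha$ is an $\dA_\alpha$-name for a
$\mu$-suitable forcing, with $\one$ adjoined. A \emph{closure point} is an
inaccessible $\beta>\mu$ such that $|\dA_\alpha|<\beta$ for all $\alpha<\beta$. A
condition in $\dA_\rho$ is a sequence $p=\langle p(\alpha)\mid\alpha<\rho\rangle$
with $\Vdash_{\dA_\alpha}p(\alpha)\in\dot\dQ_\alpha$, whose support
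$\{\alpha\mid{}\not\Vdash p(\alpha)=\one\}$ is bounded below every closure point
$\beta\leq\rho$.

We put $p\leq q$ if $p\uhr\alpha\Vdash p(\alpha)\leq q(\alpha)$ for all $\alpha$,
and $p\uhr\alpha\Vdash p(\alpha)\leq_0q(\alpha)$ for all but finitely many
$\alpha$. We put $p\leq_0q$ if there are no exceptional $\alpha$.
\end{definition}

Let $G_\alpha\subseteq\dA_\alpha$ be generic. In $V[G_\alpha]$, the \emph{tail}
$\dA_{\alpha,\rho}$ consists of the restrictions $p\uhr[\alpha,\rho)$ for
$p\in\dA_\rho$. We put $t'\leq t$ if $r\cat t'\leq r\cat t$ for some
$r\in G_\alpha$, and define $\leq_0$ likewise. As usual, $\dA_\rho$ is equivalent
to $\dA_\alpha*\dot\dA_{\alpha,\rho}$. The next lemma is known (see
\cite[\S6.3]{GitikHandbook} and \cite[\S2]{JakobLevine}). We include the argument
because we need it for tails.

\begin{lemma}\label{lem:iteration}
For $\alpha\leq\rho$, the tail $\dA_{\alpha,\rho}$ is $\mu$-suitable in
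$V[G_\alpha]$.
\end{lemma}

\begin{proof}
A union of $|\dA_\alpha|+\mu$ many supports is bounded below every closure point
above $\alpha$. So by mixing coordinatewise, every $\dA_\alpha$-name for an element
of the tail is forced to be equivalent, under $\leq_0$, to a single element of the
tail. Moreover, if $r\Vdash t'\leq_0t$ then $r\cat t'\leq_0r\cat t$. Closure
follows: mix the terms of a short $\leq_0$-decreasing sequence, and take names for
lower bounds coordinatewise on the union of the supports.

We prove the Prikry property by induction on $\rho$, for all $\alpha<\rho$ at once.
Fix $p\in\dA_\rho$ and a sentence $\varphi$. For $\beta<\rho$, let $\varphi_\beta$
be the following statement about $V[G_\beta]$: some direct extension of
$p\uhr[\beta,\rho)$ decides $\varphi$. For $\beta\leq\beta'<\rho$ we have in
$V[G_\beta]$:
\begin{itemize}
\item[$(*)$] if some $t\leq_0p\uhr[\beta,\beta')$ forces $\varphi_{\beta'}$, then
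$\varphi_\beta$ holds.
\end{itemize}
Indeed, mix the witnesses to $\varphi_{\beta'}$ into a single $t'$, and use the
induction hypothesis to extend $t$ directly so as to decide which way $t'$ decides
$\varphi$.

If $\rho=\beta'+1$, then $\varphi_{\beta'}$ is forced. If $\rho$ is a closure point
and $\beta'\geq\alpha$ bounds the support of $p$, then $\varphi_{\beta'}$ is again
forced, since every element of $\dA_{\beta',\rho}$ directly extends
$p\uhr[\beta',\rho)$. In both cases $(*)$ gives $\varphi_\alpha$.

In the remaining case there is a continuous increasing sequence
$\langle\beta_i\mid i<\cf(\rho)\rangle$, cofinal in $\rho$, such that
$\beta_0=\alpha$ and no term of limit index is a closure point. Suppose that
$r\Vdash\neg\varphi_\alpha$. We build $q\leq_0r\cat p\uhr[\alpha,\rho)$ block by
block so that $q\uhr\beta_i\Vdash\neg\varphi_{\beta_i}$. At a successor step, the
induction hypothesis and mixing give a direct extension of
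$p\uhr[\beta_i,\beta_{i+1})$ that is forced to decide $\varphi_{\beta_{i+1}}$. By
$(*)$ it decides it negatively. At a limit $i$, suppose that some
$q'\leq q\uhr\beta_i$ forces $\varphi_{\beta_i}$. Then $q'$ extends $p$ directly on
$[\beta_{i'},\beta_i)$ for some $i'<i$. By $(*)$,
$q'\uhr\beta_{i'}\Vdash\varphi_{\beta_{i'}}$, which is impossible. So the
construction goes through. Finally, let $q'\leq q$ decide $\varphi$. It extends $p$
directly on some $[\beta_i,\rho)$, so $q'\uhr\beta_i\Vdash\varphi_{\beta_i}$. This
is a contradiction.
\end{proof}

\begin{fact}[Laver; see \cite{GJM} and {\cite[Lemma 3.2]{JakobLevine}}]
\label{fact:LIP}
Let $\tau$ be regular and uncountable and let $\theta>\tau$ be measurable. After
forcing with $\Coll(\tau,{<}\theta)$ there is a normal ${<}\theta$-complete ideal
$\mathcal I$ on $\theta=\tau^+$ which contains the bounded sets, concentrates on
$\cof(\tau)$, and is such that $(\mathcal I^+,\subseteq)$ has a dense
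${<}\tau$-closed subset.
\end{fact}

\begin{fact}[Absorption; see {\cite[\S14]{CummingsHandbook}}]\label{fact:absorb}
Let $\tau$ be regular, $\Omega>\tau$ inaccessible and $\theta<\Omega$. If
$\mathbb X$ has a dense ${<}\tau$-closed subset of size less than $\Omega$, then
$\Coll(\tau,[\theta,\Omega))$ is forcing equivalent to
$\mathbb X\times\Coll(\tau,{<}\Omega)$.
\end{fact}

\subsection{Scales and approachability}
Let $\lambda$ be singular of cofinality $\nu$, and let $R$ be a set of regular
cardinals of order type $\nu$, cofinal in $\lambda$. For $f,g\in\prod R$ and
$\tau<\lambda$, write $f<_\tau g$ if $f(\sigma)<g(\sigma)$ for all $\sigma\in R$
with $\sigma>\tau$. Write $f<^*g$ if $f<_\tau g$ for some $\tau<\lambda$.

\begin{definition}
A \emph{scale} of length $\lambda^+$ is a $<^*$-increasing and $<^*$-cofinal
sequence $\langle f_\alpha\mid\alpha<\lambda^+\rangle$ in $\prod R$. A point
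$\delta$ is \emph{very good} if for some club $c\subseteq\delta$ and some
$\tau<\lambda$ the sequence $\langle f_\alpha\mid\alpha\in c\rangle$ is
$<_\tau$-increasing. The scale is \emph{very good} if every $\delta<\lambda^+$ with
$\cf(\delta)>\nu$ is very good.
\end{definition}

\begin{definition}
A set $S\subseteq\lambda^+$ belongs to $I[\lambda^+]$ if there are a sequence
$\langle a_\alpha\mid\alpha<\lambda^+\rangle$ and a club $E$ such that each
$\delta\in S\cap E$ has a cofinal subset of order type $\cf(\delta)$ all of whose
proper initial segments lie in $\{a_\alpha\mid\alpha<\delta\}$. The principle
$\AP_\lambda$ says that $\lambda^+\in I[\lambda^+]$.
\end{definition}

A coloring $d\colon[\lambda^+]^2\to\nu$ is \emph{subadditive} if
$d(\alpha,\gamma)\leq\max\{d(\alpha,\beta),d(\beta,\gamma)\}$ whenever
$\alpha<\beta<\gamma$. It is \emph{normal} if
$\sup_{\alpha}|\{\beta<\alpha\mid d(\beta,\alpha)\leq i\}|<\lambda$ for all
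$i<\nu$. A point $\delta$ of cofinality greater than $\nu$ is
\emph{$d$-approachable} if $d$ is bounded on an unbounded subset of $\delta$.

\begin{fact}[Shelah \cite{Shelah}; see {\cite[\S3]{Eisworth}}]\label{fact:coloring}
Normal subadditive colorings exist, and any such $d$ has the following properties.
\begin{enumerate}
\item If $\lambda$ is a strong limit and $S\in I[\lambda^+]$, then there is a club
$E$ such that all points of $S\cap E$ of cofinality greater than $\nu$ are
$d$-approachable.
\item If $\delta$ is $d$-approachable, then every unbounded subset of $\delta$ has
an unbounded subset on which $d$ is bounded.
\end{enumerate}
\end{fact}

\section{The solution to the problem of Cummings, Foreman and Magidor}
\label{sec:solution}

We first analyze the relevant posets under the following assumptions. A model of
these assumptions is prepared in \S\ref{subsec:model}.

\begin{setup}\label{setup}
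The ground model $V$ satisfies the $\GCH$, $\nu$ is regular, $\mu>\nu$ is a
successor cardinal and $\lambda=\mu^{+\nu}$. We let $R$ be the set of regular
cardinals in $(\mu,\lambda)$. We are given a cofinal $\Theta\subseteq R$ such that
for every $\theta\in\Theta$:
\begin{enumerate}
\item $\theta$ is the successor of a regular cardinal
$\theta^->\sup(\Theta\cap\theta)$;
\item $\mathcal I_\theta$ is a normal ${<}\theta$-complete ideal on $\theta$
containing the bounded sets;
\item $\mathcal B_\theta$ is a dense ${<}\theta^-$-closed subset of
$(\mathcal I_\theta^+,\subseteq)$, consisting of subsets of $\cof(\theta^-)$.
\end{enumerate}
In generic extensions, $\lambda^+$ continues to denote $(\lambda^+)^V$.
\end{setup}

Note that $|R|=\nu<\mu\leq\theta^-$, and that $<_\mu$ is the pointwise order on
$\prod R$.

\subsection{Adding the scale}
The scale is added by initial segments, in the standard way.

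\begin{definition}
A condition in $\dS$ is a $<^*$-increasing sequence
$s=\langle f_\alpha\mid\alpha\leq\gamma^s\rangle$ in $\prod R$ such that
$\gamma^s<\lambda^+$, the function $f_0$ is constantly $0$, and every
$\delta\leq\gamma^s$ of cofinality greater than $\nu$ is very good. The order is
end-extension.
\end{definition}

\begin{lemma}\label{lem:cap}
Let $\mu\leq\tau<\lambda$, let $\delta<\lambda^+$ be a limit ordinal and let
$\langle f_\alpha\mid\alpha<\delta\rangle$ be a union of conditions. Suppose that
it is $<_\tau$-increasing along a club $c\subseteq\delta$ with $|c|\leq\tau$. Put
$f_\delta(\sigma)=\sup_{\alpha\in c}f_\alpha(\sigma)$ for $\sigma>\tau$, and
$f_\delta(\sigma)=0$ otherwise. Then
$\langle f_\alpha\mid\alpha\leq\delta\rangle\in\dS$, and $f_\alpha<_\tau f_\delta$
for all $\alpha\in c$.
\end{lemma}

\begin{proof}
We have $f_\delta\in\prod R$ because $|c|\leq\tau$. The inequalities are strict
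because $c$ has no largest element. The club $c$ witnesses that $\delta$ is very
good.
\end{proof}

\begin{lemma}\label{lem:S}
The poset $\dS$ adds no $\lambda$-sequences of ordinals, preserves cardinals and
the $\GCH$, and adds a very good scale on $\prod R$.
\end{lemma}

\begin{proof}
Let $\tau\in R$. Consider the game in which two players build a decreasing sequence
of length $\tau+1$, with the second player moving at limits. She can ensure that
the last functions of her own moves are $<_\tau$-increasing, using
Lemma~\ref{lem:cap} at limits. So $\dS$ adds no $\tau$-sequences. Since $\lambda$
is singular, it adds no $\lambda$-sequences. The preservation statements follow
from this and $|\dS|=\lambda^+$.

By induction on $\gamma<\lambda^+$, using distributivity at limits, the set
$\{s\mid\gamma^s\geq\gamma\}$ is dense. Any condition can be extended by one
function that dominates a given member of $\prod R$. Hence the generic sequence is
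a scale, and it is very good by the definition of $\dS$.
\end{proof}

From now on $S$ denotes an $\dS$-generic filter and
$\langle f_\alpha\mid\alpha<\lambda^+\rangle$ denotes its scale. By
Lemma~\ref{lem:S}, Setup~\ref{setup} remains true in $V[S]$, with the same ideals.

\subsection{The main forcing}
The first ingredient is the product of Jakob and Poveda \cite[\S3.1]{JakobPoveda}.

\begin{definition}
A condition in $\dP$ is a function $p$ on $\Theta$ such that each $p(\theta)$ is
either a member of $\mathcal B_\theta$ or an ordinal in
$\theta\cap\cof(\theta^-)$, and the set $\supp(p)$ of coordinates where it is an
ordinal is finite. We put $q\leq p$ if
\begin{enumerate}
\item $q(\theta)=p(\theta)$ for $\theta\in\supp(p)$;
\item $q(\theta)\in p(\theta)$ for $\theta\in\supp(q)\setminus\supp(p)$;
\item $q(\theta)\subseteq p(\theta)$ for $\theta\notin\supp(q)$.
\end{enumerate}
We put $q\leq_0p$ if also $\supp(q)=\supp(p)$.
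\end{definition}

The generic object is a function $h\in\prod\Theta$. For finite
$I\subseteq\Theta\setminus\supp(p)$ and $\vec\xi\in\prod_{\theta\in I}p(\theta)$,
we let $p\cat\vec\xi$ be the result of replacing $p\uhr I$ by $\vec\xi$. When
$I=\{\theta\}$ we write $p\cat(\theta,\xi)$. Once a coordinate $\theta$ is fixed,
we write conditions as triples $\langle l,p(\theta),u\rangle$, where the \emph{lower
part} $l$ and the \emph{upper part} $u$ are the restrictions to the coordinates
below and above $\theta$. We shall use three consequences of the Setup:
\begin{itemize}
\item $(\dP,\leq_0)$ is ${<}\mu$-closed;
\item there are at most $2^{\sup(\Theta\cap\theta)}\leq\theta^-$ lower parts;
\item the upper parts are ${<}\theta^+$-closed under $\leq_0$.
\end{itemize}

The next two lemmas use only the Setup, so they also hold in $V[S]$. The first is
the Strong Prikry Property from \cite{JakobPoveda}. We reproduce their argument,
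since our closure assumptions are slightly different.

\begin{lemma}\label{lem:SPP}
For every $p\in\dP$ and every dense open $D\subseteq\dP$ there are $q\leq_0p$ and a
finite $I\subseteq\Theta\setminus\supp(p)$ such that $q\cat\vec\xi\in D$ for all
$\vec\xi\in\prod_{\theta\in I}q(\theta)$.
\end{lemma}

\begin{proof}
Say that $q$ \emph{captures $D$ with $I$} if the last assertion holds. Call a
condition \emph{bad} if none of its direct extensions captures $D$. Both properties
pass to direct extensions.

Let $r=\langle l,B,u\rangle$ be bad, split at some $\theta\notin\supp(r)$. We show
that there is $r'\leq_0r$, with the same lower part, such that every
$r'\cat(\theta,\xi)$ is bad. Choose a $\leq_0$-decreasing sequence of upper parts
$\langle u_\xi\mid\xi\in B\rangle$ below $u$ such that for each $\xi$, either
$\langle l,\xi,u_\xi\rangle$ is bad, or $\langle l_\xi,\xi,u_\xi\rangle$ captures
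$D$ with $I_\xi$ for some $l_\xi\leq_0l$ and some $I_\xi$. Let $u'$ be a lower
bound. If the second alternative held on a positive set, then $(l_\xi,I_\xi)$ would
have a constant value $(l',I')$ on some $B'\in\mathcal B_\theta$. Then
$\langle l',B',u'\rangle$ would capture $D$ with $I'\cup\{\theta\}$, although $r$
is bad. So the first alternative holds on some $B'\in\mathcal B_\theta$, and we
take $r'=\langle l,B',u'\rangle$.

Now suppose that $p$ is bad. We extend it directly, treating the coordinates
$\theta\notin\supp(p)$ in increasing order and taking lower bounds at limits. On
reaching $\theta$, the current condition $q$ is such that $q\cat\vec\xi$ is bad
whenever $\vec\xi$ uses only coordinates below $\theta$. There are fewer than
$\theta^-$ such $\vec\xi$. We apply the previous paragraph to each in turn. This
changes only coordinates $\geq\theta$, where we have ${<}\theta^-$-closure. In the
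end we obtain $q\leq_0p$ such that every $q\cat\vec\xi$ is bad. But a member of $D$
below $q$ directly extends some $q\cat\vec\xi$, and it captures $D$ with
$\emptyset$.
\end{proof}

The second lemma is where normality is used. It is an analogue for $\dP$ of the
bounding lemma for Namba forcing of Cummings and Magidor \cite{CummingsMagidor}.

\begin{lemma}\label{lem:bounding}
Let $\sigma$ be regular, $\mu\leq\sigma\leq\lambda^+$, and let
$p\Vdash\dot\eta<\sigma$.
\begin{enumerate}
\item If $\sigma=\mu$, then some $q\leq_0p$ decides $\dot\eta$. Thus $\dP$ is
$\mu$-suitable.
\item If $\sigma\notin\Theta\setminus\supp(p)$, then there are $q\leq_0p$ and
$\eta<\sigma$ with $q\Vdash\dot\eta\leq\eta$.
\item If $\sigma\in\Theta$ and $p\Vdash\dot\eta<\dot h(\sigma)$, then there are
$q\leq_0p$ and $\eta<\sigma$ with $q\Vdash\dot\eta\leq\eta<\dot h(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
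Let $D$ be the set of conditions that decide $\dot\eta$ or are incompatible with
$p$. Take $q\leq_0p$ capturing $D$ with $I$, where $|I|$ is as small as possible.
We claim that $I\subseteq\sigma$ in each of the three cases.

Otherwise let $\theta=\max I\geq\sigma$ and
$Y=\prod_{\theta'\in I\setminus\{\theta\}}q(\theta')$, so that $|Y|<\theta^-$. For
$\xi\in q(\theta)$, let $F_\xi\colon Y\to\sigma$ send $\vec\xi$ to the value of
$\dot\eta$ decided by $q\cat\vec\xi\cat(\theta,\xi)$. If $\theta>\sigma$, all the
$F_\xi$ map into one ordinal below $\theta$. If $\theta=\sigma$, we are in case
(3). Then $F_\xi$ maps into $\xi$, and it is bounded there because
$\cf(\xi)=\theta^-$. By normality, on a positive set of $\xi$ the $F_\xi$ again map
into one ordinal below $\theta$. Since $(\theta^-)^{|Y|}=\theta^-$, in both cases
$F_\xi$ is constant on some $B\in\mathcal B_\theta$ with $B\subseteq q(\theta)$.
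Replacing $q(\theta)$ by $B$ gives a condition that captures $D$ with
$I\setminus\{\theta\}$. This contradicts minimality.

If $\sigma=\mu$, it follows that $I=\emptyset$. In general, let $x$ be the set of
values decided by the conditions $q\cat\vec\xi$ for
$\vec\xi\in\prod_{\theta\in I}q(\theta)$, and let $\eta=\sup x$. As $|x|<\sigma$,
we have $\eta<\sigma$. In case (3), $|x|<\sigma^-$. Every value of $\dot h(\sigma)$
allowed by $q$ has cofinality $\sigma^-$ and, since $\sigma\notin I$, exceeds every
member of $x$. So it exceeds $\eta$.
\end{proof}

We now replace the Levy collapse of \cite{JakobPoveda} by a forcing that threads
the scale underneath $h$.

\begin{definition}
In $V[S][h]$, let $\dT$ consist of the closed bounded sets $c\subseteq\lambda^+$ of
order type less than $\mu$, with $0\in c$, such that
\begin{enumerate}
\item $\langle f_\alpha\mid\alpha\in c\rangle$ is pointwise increasing;
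\item $f_\alpha(\theta)<h(\theta)$ for all $\alpha\in c$ and all $\theta\in\Theta$.
\end{enumerate}
The order is end-extension. In $\dS*\check\dP*\dot\dT$, put
$(s',p',\dot c')\leq_0(s,p,\dot c)$ if $(s',p',\dot c')\leq(s,p,\dot c)$ and
$p'\leq_0p$. A condition $(s,p,\dot c)$ is \emph{flat} if
$(s,p)\Vdash\max\dot c=\gamma^s$. The main forcing $\dN$ is the set of flat
conditions, with the orders $\leq$ and $\leq_0$.
\end{definition}

Thus a flat condition decides the top of the thread, while the rest of the thread
may depend on all of $h$.

\begin{lemma}\label{lem:flat}
Every condition $(s,p,\dot c)$ has flat direct extensions whose first coordinates
are arbitrarily long.
\end{lemma}

\begin{proof}
Let $S\ni s$ be generic and work in $V[S]$. Apply Lemma~\ref{lem:bounding} to the
$\dP$-name $\max\dot c$, and then to each of the names $f_{\max\dot c}(\sigma)$ for
$\sigma\in R$. Clause (3) of that lemma applies when $\sigma\in\Theta$, and clause
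(2) applies otherwise. Since $|R|<\mu$, we obtain $q\leq_0p$, $\gamma<\lambda^+$
and $g\in\prod R$ such that $q$ forces
\[
\max\dot c\leq\gamma,\qquad f_{\max\dot c}\leq g\text{ pointwise},\qquad
g(\theta)<\dot h(\theta)\text{ for all }\theta\in\Theta.
\]
Both $q$ and $g$ lie in $V$. Choose $s'\in S$ below $s$ which forces this and has
$\gamma^{s'}\geq\gamma$. We may take $s'$ as long as we wish.

Let $\alpha=\gamma^{s'}+1$. Extend $s'$ to $s''$ by setting
\[
f_\alpha(\sigma)=\begin{cases}
g(\sigma)+1&\text{if }\sigma\in\supp(q),\\
\max\{g(\sigma),f_{\gamma^{s'}}(\sigma)\}+1&\text{otherwise.}
\end{cases}
\]
Then $s''\in\dS$, as $\supp(q)$ is finite. For $\theta\in\supp(q)$ we have
$f_\alpha(\theta)<q(\theta)$, because $q(\theta)$ is a limit ordinal. Obtain
$q'\leq_0q$ by shrinking every other $q(\theta)$ to a set of ordinals above
$f_\alpha(\theta)$. Then $(s'',q',\dot c\cup\{\alpha\})$ is as required.
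\end{proof}

So $\dN$ is dense in $\dS*\check\dP*\dot\dT$. We write its generic extensions as
$V[S][h][C]$, where $C$ is the union of the $\dT$-generic filter.

Lemma~\ref{lem:bounding}(1) and (2) transfer to the iterations. Indeed, work in
$V[S]$, and let $(p,\dot c)\in\dP*\dot\dT$ and a name $\dot\eta$ for an ordinal be
given. Choose a $\dP$-name $\dot c'$ for an extension of $\dot c$ deciding
$\dot\eta$, and apply the lemma to the $\dP$-name for the decided value. This gives
the two clauses for $\dP*\dot\dT$ in $V[S]$. To get them for $\dN$, extend the
first coordinate so that it forces the outcome, and then use Lemma~\ref{lem:flat}.

\begin{lemma}\label{lem:N}
The forcing $\dN$ is $\mu$-suitable.
\end{lemma}

\begin{proof}
The Prikry property was just observed. Let
$\langle(s_\xi,p_\xi,\dot c_\xi)\mid\xi<\eta\rangle$ be $\leq_0$-decreasing in
$\dN$, with $\eta<\mu$ a limit ordinal. Let $p$ be a $\leq_0$-lower bound of the
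$p_\xi$, and write $\gamma_\xi=\gamma^{s_\xi}$. If $\gamma_\xi$ is constant from
$\xi_0$ on, then $(s_{\xi_0},p,\dot c_{\xi_0})$ is a lower bound.

Otherwise let $\delta=\sup_\xi\gamma_\xi$, and let $e\in V$ be the closure of
$\{\gamma_\xi\mid\xi<\eta\}$ in $\delta$. By flatness, $(s_\xi,p_\xi)$ forces
$\gamma_{\xi'}\in\dot c_\xi$ for all $\xi'\leq\xi$. Since threads are closed, it
forces $e\cap(\gamma_\xi+1)\subseteq\dot c_\xi$. Hence $\bigcup_\xi s_\xi$ is
pointwise increasing along $e$. By Lemma~\ref{lem:cap} with $\tau=\mu$, adding the
pointwise supremum $f_\delta=\sup_\xi f_{\gamma_\xi}$ gives a condition $s\in\dS$.

Any value of $\dot h(\theta)$ allowed by $p$ exceeds each $f_{\gamma_\xi}(\theta)$
and has cofinality at least $\mu$. So it exceeds $f_\delta(\theta)$. Also, $\mu$ is
regular in $V[S][h]$ by Lemma~\ref{lem:suitable}. Therefore $(s,p)$ forces that
$\dot c=\bigcup_\xi\dot c_\xi\cup\{\delta\}$ belongs to $\dot\dT$, and
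$(s,p,\dot c)$ is a flat lower bound.
\end{proof}

\begin{lemma}\label{lem:thread}
In $V[S][h][C]$, the set $C$ is a club in $\lambda^+$ of order type $\mu$ along
which the scale is pointwise increasing. Its limit points below $\lambda^+$ have
cofinality less than $\mu$ in $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, $C$ is a club of order type at most $\mu$. So it is enough
to show that each $V$-regular $\sigma\in[\mu,\lambda^+]$ retains cofinality at
least $\mu$. Suppose that a condition forces $\dot F\colon\eta\to\sigma$, where
$\eta<\mu$. If $\sigma\in\Theta$, first extend the condition so that $\sigma$ is in
the support. Then bound the values of $\dot F$ one at a time by direct extensions,
using Lemma~\ref{lem:bounding}(2) and Lemma~\ref{lem:N}. A lower bound forces that
$\dot F$ is bounded.
\end{proof}

Next we show that the non-covering lemma of \cite[\S3.1]{JakobPoveda} holds for
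$\dN$. There the second step of the iteration is assumed to be closed. Here
Lemma~\ref{lem:N} takes the place of that assumption.

\begin{lemma}\label{lem:noncovering}
Suppose that $r\in\dN$ forces $\dot A$ to be an unbounded subset of $\lambda^+$.
Then there are $r^*\leq_0r$ and $\gamma^*<\lambda^+$ such that
$r^*\Vdash\dot A\cap\gamma^*\not\subseteq x$ for every $x\in V$ with $|x|<\lambda$.
\end{lemma}

\begin{proof}
We first deal with a single coordinate.

\begin{claim}
Let $(s,p,\dot c)\leq r$ and $\theta\in\Theta\setminus\supp(p)$. There are
$(s',p',\dot c')\leq_0(s,p,\dot c)$ in $\dN$ and pairwise disjoint bounded
intervals $\langle J_\xi\mid\xi\in p'(\theta)\rangle$ of $\lambda^+$ such that for
all $\xi\in p'(\theta)$,
\[
(s',p'\cat(\theta,\xi),\dot c')\Vdash\dot A\cap J_\xi\neq\emptyset.
\]
\end{claim}

\begin{proof}[Proof of claim]
Work in $V[S]$ with $s\in S$, and split $p=\langle l,B,u\rangle$ at $\theta$. We
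proceed by recursion on $\xi\in B$. Let $\beta_\xi<\lambda^+$ be above all the
intervals chosen so far, and let $u'_\xi\leq_0u$ be below all the upper parts chosen
so far. Apply Lemma~\ref{lem:bounding}(2), for $\dP*\dot\dT$ and
$\sigma=\lambda^+$, to the name $\min(\dot A\setminus\beta_\xi)$. This gives
$\beta'_\xi<\lambda^+$ and
\[
(\langle l_\xi,\xi,u_\xi\rangle,\dot c_\xi)\leq_0(\langle l,\xi,u'_\xi\rangle,\dot c)
\]
forcing that $\dot A$ meets $J_\xi=[\beta_\xi,\beta'_\xi]$.

Let $u'$ be a lower bound of the $u_\xi$. Choose $B'\subseteq B$ in
$\mathcal B_\theta$ on which $l_\xi$ has a constant value $l'$, and put
$p'=\langle l',B',u'\rangle$. Let $\dot c'$ be a $\dP$-name which
$p'\cat(\theta,\xi)$ forces to equal $\dot c_\xi$, for each $\xi\in B'$. The
condition $p'$ and the sequence of intervals lie in $V$. Take $s'\in S$ below $s$
forcing all this. Finally, pass to a flat direct extension.
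\end{proof}

Apply the claim in turn to each of the $\nu$ many coordinates $\theta$ outside the
support of $r$, using Lemma~\ref{lem:N} at limits and at the end. This gives
$r^*\leq_0r$ and intervals $J^\theta_\xi$. There are only $\lambda$ many of these,
so they all lie below some $\gamma^*<\lambda^+$.

Let $(s,p,\dot c)\leq r^*$ and $|x|<\lambda$. Pick
$\theta\in\Theta\setminus\supp(p)$ with $\theta>|x|$. As $|p(\theta)|=\theta$,
there is $\xi\in p(\theta)$ with $J^\theta_\xi\cap x=\emptyset$. Then
$(s,p\cat(\theta,\xi),\dot c)$ forces $\dot A\cap\gamma^*\not\subseteq x$.
\end{proof}

\begin{corollary}\label{cor:nonapproachable}
Let $d\in V[S]$ be a normal coloring of $[\lambda^+]^2$. In $V[S][h][C]$, $d$ is
not bounded on any unbounded subset of $\lambda^+$.
\end{corollary}

\begin{proof}
Suppose that $d\leq i$ on the pairs from an unbounded set $A$. For each
$\alpha\in A$, the set $A\cap\alpha$ is contained in
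$\{\beta<\alpha\mid d(\beta,\alpha)\leq i\}$. The latter set has size less than
$\lambda$, so it lies in $V$ by Lemma~\ref{lem:S}. This contradicts
Lemma~\ref{lem:noncovering}.
\end{proof}

\subsection{The model}\label{subsec:model}
Let $V_0$ satisfy the hypotheses of Theorem~\ref{thm:A}. Let
$\langle\theta_i\mid i<\nu\rangle$ be an increasing sequence of measurable
cardinals above $\kappa$, with supremum $\lambda$. Fix a Laver function
$\ell\colon\kappa\to V_\kappa$ \cite{Laver}. Thus for every set $z$ and cardinal
$\chi$ there is a $\chi$-supercompactness embedding $j$ for $\kappa$ with
$j(\ell)(\kappa)=z$. We force in three steps.

\smallskip

\textbf{Step 1.} Let $\dA=\dA_\kappa$ be the following Easton--Magidor iteration.
If $\alpha$ is a closure point and $\ell(\alpha)$ is an $\dA_\alpha$-name for a
$\mu$-suitable forcing, we use that forcing at stage $\alpha$. At all other stages
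we use $\Coll(\mu,\mu+\alpha)$. By Lemma~\ref{lem:iteration}, $\dA$ is
$\mu$-suitable. It has size $\kappa$, and it is $\kappa$-cc by the usual
$\Delta$-system argument, since the closure points are stationary in $\kappa$. Let
$G\subseteq\dA$ be generic. In $V_0[G]$ the cardinals and cofinalities $\leq\mu$
are preserved, $\kappa=\mu^+$, and the $\GCH$ holds.

\smallskip

\textbf{Step 2.} Let $\tau_0=\kappa$, and let
$\tau_i=(\sup_{i'<i}\theta_{i'})^+$ for $0<i<\nu$. In $V_0[G]$, let $\dC$ be the
full-support iteration of the posets $\Coll(\tau_i,{<}\theta_i)$ for $i<\nu$. It is
${<}\kappa$-directed closed. Let $H\subseteq\dC$ be generic and put $V=V_0[G][H]$.
In $V$ the $\GCH$ holds, each $\tau_i$ is regular, $\theta_i=\tau_i^+$, and
$\lambda=\mu^{+\nu}$. The forcing before stage $i$ has size less than $\theta_i$,
and the forcing after stage $i$ is ${<}\theta_i^+$-closed. So by
Fact~\ref{fact:LIP}, $V$ satisfies Setup~\ref{setup} with
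$\Theta=\{\theta_i\mid i<\nu\}$.

\smallskip

\textbf{Step 3.} Let $S\subseteq\dS$ be generic over $V$. The final model is
$W=V[S]$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:S}, $W$ satisfies the $\GCH$ and clause (1). Suppose that
$\lambda^+\cap\cof(\mu)\in I[\lambda^+]$ in $W$. By Fact~\ref{fact:coloring}, fix
in $W$ a normal subadditive coloring $d$ and a club $E$ all of whose points of
cofinality $\mu$ are $d$-approachable.

In $V_0[G]$, regard $\dC*\dot\dN$ as a Prikry-type forcing in which every extension
of the first coordinate counts as direct. By Lemma~\ref{lem:N} it is
$\mu$-suitable. Take $\chi$ much larger than $\lambda$, and a
$\chi$-supercompactness embedding $j\colon V_0\to M$ such that $j(\ell)(\kappa)$ is
an $\dA$-name for $\dC*\dot\dN$. By Lemma~\ref{lem:iteration}, in $M$ we have
\[
j(\dA)\simeq\dA*\dot\dC*\dot\dN*\dot{\mathbb R},
\]
where $\dot{\mathbb R}$ is forced to be $\mu$-suitable.

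Force over $W$ with $\dP*\dot\dT$, obtaining $h$ and $C$. Put
$M_1=M[G][H][S][h][C]$. Then $d\in M_1\subseteq V[S][h][C]$. Force further with
$\mathbb R$ to obtain a $j(\dA)$-generic $G^*$, and lift $j$ to a map
$V_0[G]\to M[G^*]$. The directed set $j[H]$ belongs to $M[G^*]$ and has size less
than $j(\kappa)$ there, so it has a lower bound in $j(\dC)$. Forcing below this
bound, we obtain $H^*$ and a lift $j\colon V\to M[G^*][H^*]$.

Let $\rho=\sup j[\lambda^+]<j(\lambda^+)$. The model $M[G^*][H^*]$ contains both
$j[C]$ and $\bigcup j[S]$, and the latter is a sequence of length $\rho$. By
Lemma~\ref{lem:thread}, $j$ is continuous at the limit points of $C$ below
$\lambda^+$. So $j[C]$ is a club in $\rho$ of order type $\mu$. The sequence
$\bigcup j[S]$ is pointwise increasing along $j[C]$, since its term at $j(\alpha)$
is $j(f_\alpha)$. By Lemma~\ref{lem:cap} in $M[G^*][H^*]$, with $\tau=\mu=j(\mu)$,
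it extends to a condition in $j(\dS)$. Forcing below this condition, we obtain
$S^*$ and a lift
\[
j\colon W\to M^*=M[G^*][H^*][S^*].
\]

In $M^*$ we have $\rho\in j(E)$ and $\cf(\rho)=\mu$. Hence $\rho$ is
$j(d)$-approachable, and by Fact~\ref{fact:coloring}(2), $j(d)$ is bounded on an
unbounded subset of $j[C]$. Let $\langle\gamma_\xi\mid\xi<\mu\rangle$ enumerate $C$
increasingly, and define $e\in M_1$ by
\[
e(\xi,\zeta)=d(\gamma_\xi,\gamma_\zeta)=j(d)(j(\gamma_\xi),j(\gamma_\zeta)).
\]
Then $e$ is bounded on an unbounded subset of $\mu$ in $M^*$. This subset lies in
$M[G^*]$, because $j(\dC*\dot\dS)$ adds no subsets of $\mu$. By
Lemma~\ref{lem:suitable}(2) applied to $\mathbb R$, there is such a subset in
$M_1$. So in $V[S][h][C]$ the coloring $d$ is bounded on an unbounded subset of
$C$. This contradicts Corollary~\ref{cor:nonapproachable}.
\end{proof}

\section{The strong tree property with a very good scale}\label{sec:tree}

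In this section $\nu=\omega$ and every $\theta_n$ is supercompact in $V_0$. We show
that the model $W$ of \S\ref{subsec:model} witnesses Theorem~\ref{thm:B}. In $W$,
the cardinals between $\mu$ and $\lambda$ are
$\tau_0<\theta_0<\tau_1<\theta_1<\cdots$.

\begin{definition}
Let $\chi\geq\lambda^+$ and $K=\mathcal P_{\lambda^+}(\chi)$. A \emph{thin tree on
$K$} is a sequence $T=\langle T_x\mid x\in K\rangle$ such that
$\emptyset\neq T_x\subseteq\mathcal P(x)$, $|T_x|\leq\lambda$, and $t\cap x\in T_x$
whenever $x\subseteq y$ and $t\in T_y$. A \emph{cofinal branch} is a set
$b\subseteq\chi$ with $b\cap x\in T_x$ for all $x\in K$. The \emph{strong tree
property} holds at $\lambda^+$ if, for all $\chi\geq\lambda^+$, every such tree has
a cofinal branch.
\end{definition}

The case $\chi=\lambda^+$ implies that there are no $\lambda^+$-Aronszajn trees.

\subsection{Generic embeddings}
Here we can use the ordinary threading forcing. For $\tau\in R$, let $\dT_\tau\in W$
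consist of the closed bounded sets $c\subseteq\lambda^+$ with $0\in c$ and
$|c|<\tau$ along which the scale is $<_\tau$-increasing. The order is
end-extension.

\begin{lemma}\label{lem:powers}
Let $\tau\in R$, $0<\zeta<\tau$ and $\Omega>\tau$. Conditions in $\dT_\tau$ have
extensions with arbitrarily large maximum. The full-support power
$(\dT_\tau\times\Coll(\tau,{<}\Omega))^\zeta$ adds no sequences of ordinals of
length less than $\tau$ to $W$.
\end{lemma}

\begin{proof}
In $V$, consider the conditions $(s,\langle c_\xi\mid\xi<\zeta\rangle)$ of
$\dS*\dot\dT_\tau^\zeta$ such that $\langle c_\xi\mid\xi<\zeta\rangle\in V$ and
$\max c_\xi=\gamma^s$ for all $\xi$. These are dense. To see this, first extend $s$
so that it decides the threads and is longer than all of them and than any given
ordinal. Then add one function which is $<_\tau$-above $f_{\gamma^s}$ and all the
$f_{\max c_\xi}$, and put its index on top of every thread. This also proves the
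first assertion.

By Lemma~\ref{lem:cap}, this dense set is ${<}\tau$-closed. The same limit function
serves all the threads, since they share a cofinal set. The product of this dense
set with $\Coll(\tau,{<}\Omega)^\zeta$ is again ${<}\tau$-closed in $V$, and the
second assertion follows.
\end{proof}

\begin{lemma}\label{lem:embedding}
Let $m<\omega$ and let $\chi^*\geq\lambda^+$ be a cardinal. There is $\Omega$ such
that $\dQ_m=\dT_{\tau_m}\times\Coll(\tau_m,{<}\Omega)$ has the following property.
Whenever $F\subseteq\dQ_m$ is generic over $W$, some generic extension of $W[F]$
contains an elementary $j\colon W\to M^*$, with $M^*$ transitive, such that:
\begin{enumerate}
\item the critical point of $j$ is $\theta_m$;
\item $j\uhr\chi^*\in M^*$, and $|\chi^*|=\tau_m$ in $M^*$;
\item every function in $M^*$ from $\chi^*$ to the ordinals belongs to $W[F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
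Let $V'$ be the extension of $V_0[G]$ by the first $m$ stages of $\dC$. There
$\theta_m$ is still supercompact. Take $j\colon V'\to M$ witnessing a degree of
supercompactness much larger than $\chi^*$, and put $\Omega=j(\theta_m)$. Let $H_m$
be the generic for $\Coll(\tau_m,{<}\theta_m)$, and let $\dC_{>m}$ be the rest of
$\dC$.

By the proof of Lemma~\ref{lem:powers}, the poset
$\mathbb X=\dC_{>m}*\dot\dS*\dot\dT_{\tau_m}$ has a dense ${<}\tau_m$-closed
subset. Apply Fact~\ref{fact:absorb} in $M[H_m]$. The generics for $\dC_{>m}$ and
$\dS$, together with $F$, then extend $H_m$ to an $M$-generic
$H'\subseteq\Coll(\tau_m,{<}\Omega)$. The model $M[H']$ contains these generics,
and $M[H']\subseteq W[F]$. Lift $j$ to $V'[H_m]$. Then lift it to $V$ by forcing
below a master condition for the directed closed poset $j(\dC_{>m})$.

The union $C$ of the first coordinates of $F$ is a club in $\lambda^+$ of order
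type $\tau_m$. Its proper initial segments lie in $V$, so $j[C]$ is a club in
$\sup j[\lambda^+]$. Lemma~\ref{lem:cap}, with $\tau=\tau_m=j(\tau_m)$, gives a
lower bound for $j[S]$. Forcing below it, we lift $j$ to $W$. The last two forcings
add no $\tau_m$-sequences of ordinals to $M[H']$, and this gives (3).
\end{proof}

We also need a genericity property of the scale. Partition $R$ into the finite sets
\[
R_0=\{\tau_0,\theta_0,\tau_1,\theta_1,\tau_2\},\qquad
R_l=\{\theta_{l+1},\tau_{l+2}\}\quad(1\leq l<\omega).
\]

\begin{lemma}\label{lem:generic}
In $W$, suppose that to each $a\in(\lambda^+)^l$, for $l<\omega$, are assigned
$\Phi(a)<\lambda^+$ and $\Psi(a)\in\prod R_l$. Then there is an increasing sequence
$\vec\gamma=\langle\gamma_l\mid l<\omega\rangle$, with supremum $\delta$, such that
for all $l$,
\[
\gamma_l>\Phi(\vec\gamma\uhr l)\qquad\text{and}\qquad
f_\delta\uhr R_l\geq\Psi(\vec\gamma\uhr l)\text{ pointwise.}
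\]
\end{lemma}

\begin{proof}
We argue by density in $V$. Given $s_0$, choose $s_{l+1}\leq s_l$ deciding
$\dot\Phi(\vec\gamma\uhr l)$ and $\dot\Psi(\vec\gamma\uhr l)$, such that
$\gamma_l:=\gamma^{s_{l+1}}$ exceeds both $\gamma^{s_l}$ and the decided value of
$\dot\Phi$. Let $f_\delta$ be pointwise above every $f_{\gamma_l}$ and every
decided value of $\dot\Psi$. Since $\cf(\delta)=\omega$, adding $f_\delta$ to
$\bigcup_ls_l$ gives a condition, and it forces the conclusion.
\end{proof}

\subsection{Branches}
Work in $W$. Suppose towards a contradiction that $T$ is a thin tree on
$K=\mathcal P_{\lambda^+}(\chi)$ with no cofinal branch. Enumerate
$T_x=\{t^x_\xi\mid\xi<\lambda\}$, and put $T^n_x=\{t^x_\xi\mid\xi<\theta_n\}$. For
$x\subseteq y$ in $K$, let $d_T(x,y)$ be the least $n$ such that $t\cap x\in T^n_x$
for some $t\in T^n_y$. Set
\[
D_n(y)=\{x\in K\mid x\subseteq y\text{ and }d_T(x,y)\leq n\}.
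\]
We use Lemma~\ref{lem:embedding} with $\chi^*=|K|$, and identify $K$ with $\chi^*$
when applying its clauses (2) and (3). ``Cofinal'' refers to $(K,\subseteq)$.

The first lemma says that $d_T$ retains a trace of normality. Its proof is a narrow
system argument in the sense of \cite{MagidorShelah}. The use of many mutually
generic filters follows Lambie-Hanson \cite{LambieHanson}.

\begin{lemma}\label{lem:small}
For every $n<\omega$ and every cofinal $X\subseteq K$ there is $Z\subseteq X$ with
$|Z|\leq\tau_{n+2}$ such that $Z\not\subseteq D_n(y)$ for all $y\in K$.
\end{lemma}

\begin{proof}
Suppose not, and let $m=n+2$. Let $F\subseteq\dQ_m$ be generic and let $j$ be as in
Lemma~\ref{lem:embedding}. In $M^*$ the set $j[X]\subseteq j(X)$ has size at most
$\tau_m$. So $j[X]\subseteq j(D_n)(y)$ for some $y\in j(K)$. Since $\theta_n$ is
below the critical point, we can enumerate $j(T)^n_y$ as
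$\{u_\xi\mid\xi<\theta_n\}$, and $j(T^n_x)=j[T^n_x]$ for all $x$. Define partial
functions $b_\xi$ on $X$ by letting $b_\xi(x)=t$ if $t\in T^n_x$ and
$u_\xi\cap j(x)=j(t)$. Then $\langle b_\xi\mid\xi<\theta_n\rangle\in W[F]$, and:
\begin{itemize}
\item the domains of the $b_\xi$ cover $X$;
\item $b_\xi(x)\in T^n_x$ and $b_\xi(x)\cap x'=b_\xi(x')\cap x$, whenever these are
defined.
\end{itemize}
As $F$ was arbitrary, we may fix a $\dQ_m$-name for such a sequence.

Let $\zeta=\theta_n^+<\tau_m$. Let $\langle F_\alpha\mid\alpha<\zeta\rangle$ be
generic for the full-support power $\dQ_m^\zeta$, and let
$\langle b^\alpha_\xi\mid\xi<\theta_n\rangle\in W[F_\alpha]$ be the interpretations
of the name. Since $|T^n_x|<\zeta$, for each $x\in X$ there are
$\alpha\neq\alpha'$ and $\xi,\xi'$ with $b^\alpha_\xi(x)=b^{\alpha'}_{\xi'}(x)$. By
Lemma~\ref{lem:powers}, any $\zeta$ many members of $K$ still have an upper bound
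in $K$. So a single quadruple $(\alpha,\alpha',\xi,\xi')$ works for a cofinal set
$X'\subseteq X$.

Put $b=\bigcup_{x\in X'}b^\alpha_\xi(x)$. By coherence and the cofinality of $X'$,
\[
b=\bigcup\ran(b^\alpha_\xi)=\bigcup\ran(b^{\alpha'}_{\xi'}).
\]
So $b\in W[F_\alpha]\cap W[F_{\alpha'}]$, and $b\in W$ by mutual genericity. We
have $b\cap x\in T_x$ for all $x\in X'$, and hence for all $x\in K$. Thus $b$ is a
cofinal branch, contrary to our assumption.
\end{proof}

Now let $\dQ=\dQ_0$. Given a generic $F\subseteq\dQ$ and the corresponding $j$, the
set $y^*=\bigcup j[K]$ belongs to $j(K)$. Pick $u\in j(T)_{y^*}$, and let $e(x)$ be
the least $n$ with $u\cap j(x)\in j(T^n_x)$. Then $e\in W[F]$, and by elementarity
\begin{equation}\label{eq:e}
d_T(x,y)\leq\max\{e(x),e(y)\}\qquad\text{for all }x\subseteq y\text{ in }K.
\end{equation}
Fix a $\dQ$-name $\dot e$ for a function $K\to\omega$ satisfying \eqref{eq:e}.
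Since $\dQ$ adds no $\omega$-sequences, there are $q^*\in\dQ$ and $n^*<\omega$ such
that $q^*$ forces $\{x\mid\dot e(x)\leq n^*\}$ to be cofinal.

We shall contradict \eqref{eq:e} by forcing $\dot e(x_l)\leq n^*$ for a sequence
with $x_l\notin D_l(y)$. Countable sets that escape a sequence of small sets are
used in the same way to refute weak square in
\cite{CummingsMagidor,SakaiVelickovic}. The obstacle here is that $\dQ$ is not
countably closed: a sequence of threads converging to $\delta$ has a lower bound
only if the scale stays below $f_\delta$ along it. So we must bound the relevant
values of the scale in advance.

For $q\in\dQ$, let $\gamma_q$ be the maximum of its thread and let
$g_q=f_{\gamma_q}$. For $U\subseteq\dQ$ and $\gamma<\lambda^+$, put
\[
X(U,q,\gamma)=\{x\in K\mid\exists q'\in U\ (q'\leq q,\ \gamma_{q'}>\gamma
\text{ and }q'\Vdash\dot e(x)\leq n^*)\}.
\]
Call $U$ \emph{rich} if $X(U,q,\gamma)$ is cofinal for all $q\in U$ and
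$\gamma<\lambda^+$. By the choice of $q^*$ and Lemma~\ref{lem:powers}, the set
$\{q\mid q\leq q^*\}$ is rich. The next lemma is in the spirit of the partition
theorems for trees of Rubin and Shelah \cite{RubinShelah}.

\begin{lemma}\label{lem:rich}
Let $U$ be rich, $q\in U$ and $\sigma\in R$. There is a rich $U'\subseteq U$ with
$q\in U'$ and $\sup\{g_r(\sigma)\mid r\in U'\}<\sigma$.
\end{lemma}

\begin{proof}
For $\eta<\sigma$, let $U^0_\eta=\{r\in U\mid g_r(\sigma)<\eta\}$. Let
$U^{\alpha+1}_\eta$ consist of those $r\in U^\alpha_\eta$ for which
$X(U^\alpha_\eta,r,\gamma)$ is cofinal for all $\gamma$, and take intersections at
limits. This sequence stabilizes at a rich set $U^\infty_\eta$. It is enough to
show that $q\in U^\infty_\eta$ for some $\eta$. Suppose otherwise.

If $r\in U^\alpha_\eta\setminus U^{\alpha+1}_\eta$, say that $r$ has $\eta$-rank
$\alpha$. In that case fix $\gamma(r,\eta)<\lambda^+$ and $x(r,\eta)\in K$ such
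that no superset of $x(r,\eta)$ lies in $X(U^\alpha_\eta,r,\gamma(r,\eta))$.

Define $r_l\in U$ recursively, starting from $r_0=q$. Given $r_l$, choose
$\gamma<\lambda^+$ and $x\in K$ above all those $\gamma(r_l,\eta)$ and
$x(r_l,\eta)$ which are defined. There are at most $\sigma$ of them. As $U$ is
rich, there is $r_{l+1}\leq r_l$ in $U$ with $\gamma_{r_{l+1}}>\gamma$ which forces
$\dot e(x')\leq n^*$ for some $x'\supseteq x$. Thus if $r_l$ has $\eta$-rank
$\alpha$, then $r_{l+1}\notin U^\alpha_\eta$.

Choose $\eta<\sigma$ above all the $g_{r_l}(\sigma)$. Then every $r_l$ lies in
$U^0_\eta$, and $r_0$ has an $\eta$-rank. So all the $r_l$ have $\eta$-ranks, and
these ranks strictly decrease. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Given a sequence $\vec\gamma=\langle\gamma_l\mid l<\omega\rangle$ in $\lambda^+$,
we build a tree of finite sequences from $K$, with levels $L_l$. To each node $a$
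we attach a rich set $U_a$ and a condition $q_a\in U_a$. We also build a function
$g\in\prod R$. All choices are made using a fixed well-ordering. Let
$L_0=\{\emptyset\}$, $q_\emptyset=q^*$ and $U_\emptyset=\{q\mid q\leq q^*\}$.

Suppose that $L_l$ has been built and that $|L_l|<\min R_l$. For each $a\in L_l$,
apply Lemma~\ref{lem:rich} once for every $\sigma\in R_l$. This gives a rich
$U'_a\subseteq U_a$, containing $q_a$, on which $r\mapsto g_r(\sigma)$ is bounded
below $\sigma$ for each $\sigma\in R_l$. Since $|L_l|<\min R_l$, we can choose
$g\uhr R_l$ so that
\[
g_r(\sigma)<g(\sigma)\qquad\text{for all }a\in L_l,\ r\in U'_a\text{ and }
\sigma\in R_l.
\]
By Lemma~\ref{lem:small}, choose $Z_a\subseteq X(U'_a,q_a,\gamma_l)$ of size at
most $\tau_{l+2}$ which is contained in no $D_l(y)$. For each $x\in Z_a$, put
$a\cat x$ into $L_{l+1}$ and let $U_{a\cat x}=U'_a$. Let $q_{a\cat x}\in U'_a$
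witness that $x\in X(U'_a,q_a,\gamma_l)$. Then
$|L_{l+1}|\leq\tau_{l+2}<\min R_{l+1}$, so the recursion continues.

The level $L_l$, its conditions and $g\uhr R_l$ depend only on $\vec\gamma\uhr l$.
So by Lemma~\ref{lem:generic} we may take $\vec\gamma$ increasing, with supremum
$\delta$, such that $\gamma_l>\gamma_{q_a}$ for all $a\in L_l$, and
$f_\delta\geq g$ pointwise.

The tree has at most $\lambda$ nodes, so there is $y\in K$ which includes every
member of every $Z_a$. Define a branch by $a_0=\emptyset$ and
$a_{l+1}=a_l\cat x_l$, where $x_l\in Z_{a_l}\setminus D_l(y)$. Since
$x_l\subseteq y$, we have $d_T(x_l,y)>l$. The conditions $q_l=q_{a_l}$ decrease,
and $\gamma_l<\gamma_{q_{l+1}}<\gamma_{l+1}$. Hence the union $c$ of their threads
is a club in $\delta$.

Let $\sigma\in R_l$ with $\sigma>\tau_0$. For all $l'\geq l$ we have
$q_{l'}\in U'_{a_l}$, and so $g_{q_{l'}}(\sigma)<g(\sigma)\leq f_\delta(\sigma)$.
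As $\langle f_\alpha(\sigma)\mid\alpha\in c\rangle$ is increasing, it follows that
$f_\alpha<_{\tau_0}f_\delta$ for all $\alpha\in c$. Thus
$c\cup\{\delta\}\in\dT_{\tau_0}$. The collapse coordinates have a lower bound too,
so the $q_l$ have a lower bound in $\dQ$.

Extend this lower bound to a condition forcing $\dot e(y)=n$ for some $n$. This
condition also forces $\dot e(x_l)\leq n^*$ for every $l$. By \eqref{eq:e},
\[
l<d_T(x_l,y)\leq\max\{n,n^*\}\qquad\text{for all }l<\omega,
\]
which is absurd. So $T$ has a cofinal branch.
\end{proof}

\section{Discussion and Open Questions}\label{sec:questions}

Theorem~\ref{thm:A} produces non-approachable points of one prescribed cofinality.
The thread that makes the lifting possible has order type $\mu$, and it is added by
a forcing anticipated below $\mu^+$. To treat all cofinalities at once, one would
have to lift through infinitely many such preparations.

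\begin{question}
Is it consistent that $\prod_{n<\omega}\aleph_n$ carries a very good scale and
$\aleph_{\omega+1}\cap\cof(\aleph_k)\notin I[\aleph_{\omega+1}]$ for all $k\geq1$
simultaneously?
\end{question}

Jakob and Poveda \cite{JakobPoveda} obtain the failure of approachability at all
singular cardinals. This suggests a global form of Question~\ref{que:CFM}.

\begin{question}
Is it consistent that $\VGS_\lambda$ holds and $\AP_\lambda$ fails for every
singular cardinal $\lambda$?
\end{question}

Finally, the argument of Section~\ref{sec:tree} finds some cofinal branch, but it
does not find one that agrees stationarily often with a given choice of nodes.

\begin{question}
Is $\VGS_{\aleph_\omega}$ consistent with the super tree property at
$\aleph_{\omega+1}$?
\end{question}

\begin{thebibliography}{CFM01}

\bibitem[CF10]{CummingsForeman}
J.~Cummings and M.~Foreman, \emph{Diagonal Prikry extensions}, J. Symb. Log.
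\textbf{75} (2010), 1383--1402.

\bibitem[CFM01]{CFM}
J.~Cummings, M.~Foreman and M.~Magidor, \emph{Squares, scales and stationary
reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem[CM11]{CummingsMagidor}
J.~Cummings and M.~Magidor, \emph{Martin's Maximum and weak square}, Proc. Amer.
Math. Soc. \textbf{139} (2011), 3339--3348.

\bibitem[Cum10]{CummingsHandbook}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set
Theory, Springer, 2010.

\bibitem[Eis10]{Eisworth}
T.~Eisworth, \emph{Successors of singular cardinals}, in: Handbook of Set Theory,
Springer, 2010.

\bibitem[Fon14]{Fontanella}
L.~Fontanella, \emph{The strong tree property at successors of singular cardinals},
J. Symb. Log. \textbf{79} (2014), 193--207.

\bibitem[Git10]{GitikHandbook}
M.~Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem[GJM78]{GJM}
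F.~Galvin, T.~Jech and M.~Magidor, \emph{An ideal game}, J. Symb. Log. \textbf{43}
(1978), 284--292.

\bibitem[GS08]{GitikSharon}
M.~Gitik and A.~Sharon, \emph{On SCH and the approachability property}, Proc. Amer.
Math. Soc. \textbf{136} (2008), 311--320.

\bibitem[JL25]{JakobLevine}
H.~Jakob and M.~Levine, \emph{Failure of approachability at the successor of the
first singular for any cofinality}, arXiv:2503.18898.

\bibitem[JP25]{JakobPoveda}
H.~Jakob and A.~Poveda, \emph{On Shelah's approachability ideal}, arXiv preprint,
August 2025.

\bibitem[Lav78]{Laver}
R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem[LH17]{LambieHanson}
C.~Lambie-Hanson, \emph{Squares and narrow systems}, J. Symb. Log. \textbf{82}
(2017), 834--859.

\bibitem[LM24]{LevineMildenberger}
M.~Levine and H.~Mildenberger, \emph{Good scales and non-compactness of squares},
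arXiv:2412.16071.

\bibitem[MS96]{MagidorShelah}
M.~Magidor and S.~Shelah, \emph{The tree property at successors of singular
cardinals}, Arch. Math. Logic \textbf{35} (1996), 385--404.

\bibitem[Nee09]{NeemanSCH}
I.~Neeman, \emph{Aronszajn trees and failure of the singular cardinal hypothesis},
J. Math. Log. \textbf{9} (2009), 139--157.

\bibitem[RS87]{RubinShelah}
M.~Rubin and S.~Shelah, \emph{Combinatorial problems on trees: partitions,
$\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic \textbf{33}
(1987), 43--81.

\bibitem[She79]{Shelah}
S.~Shelah, \emph{On successors of singular cardinals}, in: Logic Colloquium '78,
North-Holland, 1979, 357--380.

\bibitem[Sin08]{SinapovaScales}
D.~Sinapova, \emph{A model for a very good scale and a bad scale}, J. Symb. Log.
\textbf{73} (2008), 1361--1372.

\bibitem[Sin12]{SinapovaTP}
D.~Sinapova, \emph{The tree property and the failure of the singular cardinal
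hypothesis at $\aleph_{\omega^2}$}, J. Symb. Log. \textbf{77} (2012), 934--946.

\bibitem[SV15]{SakaiVelickovic}
H.~Sakai and B.~Veli\v{c}kovi\'c, \emph{Stationary reflection principles and two
cardinal tree properties}, J. Inst. Math. Jussieu \textbf{14} (2015), 69--85.

\end{thebibliography}

\end{document}
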